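\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[A short proof for the MLE in the VOU process]{A short proof of the
asymptotics of the maximum likelihood estimator in the Volterra
Ornstein-Uhlenbeck process}
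\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Alaya, Friesen, and Kremer computed the likelihood ratio for a change of
drift in a stochastic Volterra equation. For the ergodic Volterra
Ornstein-Uhlenbeck process they deduced that the maximum likelihood estimator is
consistent and asymptotically normal, locally uniformly in the parameters, under
continuous and under high-frequency observations. We give short proofs of these
results in their full generality. The likelihood ratio is obtained by stopping
the Volterra equation itself, with no inversion or regularisation of the kernel.
The asymptotic theory rests on one bound for the integral of the covariance
function, and needs neither asymptotic independence nor a calculus of uniform
weak convergence. The argument also relaxes one of the two mesh conditions.
\end{abstract}

\maketitle

\section{Introduction}

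\subsection{Overview}
Rough sample paths and memory are commonly modelled by the stochastic Volterra
equation
\begin{align}\label{eq: SVE}
 X_t = x_0 + \int_0^t K(t-s)b(X_s)ds + \int_0^t K(t-s)\sigma(X_s)dB_s,
\end{align}
a typical kernel being $K(t) = t^{\alpha-1}/\Gamma(\alpha)$ with
$\alpha \in (1/2,1]$. In general $X$ is neither a Markov process nor a
semimartingale. Suppose, however, that $K$ has a resolvent of the first kind,
that is, a measure $L$ of locally bounded variation with
$K \ast L = L \ast K \equiv \mathrm{id}$. Then the functional
\begin{align}\label{eq: Z}
 Z_t(x) = \int_{[0,t]} L(ds)(x_{t-s} - x_0)
\end{align}
turns $X$ into a semimartingale, see Abi Jaber, Larsson, and Pulido \cite{ALP}.

Ben Alaya, Friesen, and Kremer \cite{BFK} built a theory of maximum likelihood
estimation on \eqref{eq: Z}. They first identify the likelihood ratio for
\eqref{eq: SVE} \cite[Theorem 2.3, Corollary 2.4]{BFK}. They then study the
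scalar Volterra Ornstein-Uhlenbeck (VOU) process
\begin{align}\label{eq: VOU}
 X_t = x_0 + \int_0^t K(t-s)(b + \beta X_s)ds + \sigma\int_0^t K(t-s)dB_s
\end{align}
with $K$ completely monotone and $\beta < 0$. Their main conclusion is that the
maximum likelihood estimator (MLE) of $\theta = (b,\beta)^{\top}$ and its
discretisation are consistent and asymptotically normal, locally uniformly in
$\theta$ \cite[Theorems 5.1 and 5.5]{BFK}. In this work we reprove both parts.
No result of \cite{BFK} is used.

Earlier, Z\'u\~niga \cite{Z} had used \eqref{eq: Z} for drift estimation in the
non-ergodic VOU process. The method of \cite{BFK} was carried over to the
Volterra Cox-Ingersoll-Ross process in \cite{BFK2}. Laws of Large Numbers with
rates were derived from Markovian lifts in \cite{BBCF}, and the discrete
reconstruction of $Z(X)$ was analysed in a small-noise regime in \cite{GY}. We
know of no other proof of the theorems of \cite{BFK}.

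\subsection{The likelihood ratio}
In \cite{BFK}, the map \eqref{eq: Z} is inverted on H\"older spaces, so that
$Z(X)$ solves a path-dependent diffusion equation. The theory of \cite{LS} then
covers smooth kernels. Singular kernels are reached by approximation, which calls
for a stability estimate and a separate proof that the limiting density has mean
one.

In Theorem \ref{thm: laws} we work with \eqref{eq: SVE} directly. Up to the exit
time from a ball, the Girsanov integrand is bounded and solutions are pathwise
unique. This gives the density on the paths that stay in the ball, and monotone
convergence gives it everywhere. For diffusions this localisation is classical,
see \cite{KR, R} and the references therein. The stopped exponential also occurs
in the last step of the proof in \cite{BFK}, where it serves to compute the mean
of the density. Our observation is that, together with local uniqueness, it
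proves the whole theorem.

\subsection{Asymptotics of the estimator}
As in \cite{BFK}, the estimation error is $\sigma G_T^{-1}M_T$ for a martingale
$M$ with bracket $G$, so the task is to control $G_T/T$. The route taken there
passes through asymptotic independence, a uniform Birkhoff theorem, and uniform
versions of the theorems of L\'evy and Slutsky and of the continuous mapping
theorem. We replace it by the bound
\begin{align}\label{eq: key}
 \int_0^{\infty} |\cov(X_s,X_t)|\,dt \leq \frac{\sigma^2}{\beta^2},
 \qquad s \geq 0,
\end{align}
which takes one application of Tonelli's theorem. Since $X$ is Gaussian, the
entries of $G_T$ then have variance $O(T)$. Two classical devices finish the
proof of Theorem \ref{thm: continuous}. Almost sure convergence is checked along
the squares, as in Rajchman's strong law. Uniformity is checked along convergent
sequences of parameters, as in Sweeting \cite{S}.

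For discrete observations, the quadrature estimates are of the same kind as in
\cite[Lemma 5.4]{BFK}. In Theorem \ref{thm: discrete} we apply them to the
linear equation defining the MLE, so that no quotients have to be expanded. A
summation by parts gains an extra power of the mesh size.

Besides textbook stochastic calculus, we use the well-posedness of
\eqref{eq: SVE}, the associativity of stochastic convolutions, and two facts on
resolvents of completely monotone kernels. They are stated below, and all of them
are also taken as known in \cite{BFK}.

\subsection{Structure of the work}
Section \ref{sec: laws} contains the likelihood ratio and the formula for the
MLE. In Section \ref{sec: ergodic} we prove \eqref{eq: key} and the Law of Large
Numbers for $G_T$. Section \ref{sec: MLE} treats the estimator, first for
continuous and then for discrete observations.

\section{Equivalence of laws}\label{sec: laws}

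\subsection{Volterra kernels}
Let $B$ be a Brownian motion in $\R^{d'}$ on a stochastic basis with the usual
conditions. Let $x_0 \in \R^d$, and let $b,\widetilde b: \R^d \to \R^d$ and
$\sigma: \R^d \to \R^{d \times d'}$ be Lipschitz continuous.

\begin{assumption}\label{A}
The kernel $K \in L^2_{loc}(\R_+;\R^{d\times d})$ has a resolvent of the first
kind $L$, and there is $\eta \in (0,2]$ such that, for each $T > 0$,
\[
 \int_0^h |K(r)|^2dr + \int_0^T |K(r+h)-K(r)|^2dr = O(h^{\eta}),
 \qquad h \searrow 0.
\]
\end{assumption}

This covers the kernels of \cite[Assumption 2.2]{BFK}. Those are completely
monotone and positive definite at some point, so $L$ exists by
\cite[Chapter 5, Theorem 5.4]{GLS}. On bounded intervals they satisfy
\begin{align}\label{eq: power}
 |K(r)| \leq Cr^{\alpha-1}, \qquad |K'(r)| \leq Cr^{\alpha-2}
\end{align}
for some $\alpha \in (1/2,1]$, with $\alpha = 1$ if $K \in C^1(\R_+)$. Hence
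$|K(r+h)-K(r)| \leq 2C\min\{r^{\alpha-1},hr^{\alpha-2}\}$, and we may take
$\eta = 2\alpha-1$.

Under Assumption \ref{A}, equation \eqref{eq: SVE} has a unique continuous strong
solution $X$ \cite[Theorem 3.3]{ALP}. It is a measurable functional of the
driving Brownian motion, so its law does not depend on the stochastic basis.
Moreover, the stochastic Fubini theorem gives
$\nu \ast (K \ast dN) = (\nu \ast K)\ast dN$ for a measure $\nu$ of locally
bounded variation and an It\^o process $N$ with locally bounded coefficients
\cite[Lemma 2.1]{ALP}. With $\nu = L$ this yields
\begin{align}\label{eq: dZ}
 Z_t(X) = \int_0^t b(X_s)ds + \int_0^t \sigma(X_s)dB_s.
\end{align}

\subsection{Change of drift}
Let $\widetilde X$ be the solution of \eqref{eq: SVE} with drift $\widetilde b$,
and put $a = \sigma\sigma^{\top}$.

\begin{Theorem}\label{thm: laws}
Let Assumption \ref{A} hold and let $a(x)$ be invertible for all $x \in \R^d$.
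For $T > 0$ set
\[
 \ell_T = \int_0^T \big((b-\widetilde b)^{\top}a^{-1}\big)(\widetilde X_t)\,
 dZ_t(\widetilde X)
 - \frac12\int_0^T \big((b-\widetilde b)^{\top}a^{-1}(b+\widetilde b)\big)
 (\widetilde X_t)\,dt.
\]
Then, for every Borel function $F: C([0,T];\R^d) \to \R_+$,
\begin{align}\label{eq: density}
 \E[F(X)] = \E\big[e^{\ell_T}F(\widetilde X)\big].
\end{align}
The laws of $X$ and $\widetilde X$ on $[0,T]$ are equivalent, and so are those of
$Z(X)$ and $Z(\widetilde X)$. The two densities, evaluated at $\widetilde X$ and
at $Z(\widetilde X)$ respectively, both equal $e^{\ell_T}$.
\end{Theorem}

\begin{proof}
\textit{Step 1.} The function $\psi = \sigma^{\top}a^{-1}(b-\widetilde b)$ is
continuous and $\sigma\psi = b - \widetilde b$. By \eqref{eq: dZ} for
$\widetilde X$, we have $e^{\ell_T} = D_T$, where
\[
 D_t = \exp\left(\int_0^t \psi(\widetilde X_s)^{\top}dB_s
 - \frac12\int_0^t|\psi(\widetilde X_s)|^2ds\right).
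\]
Fix $n > |x_0|$ and let $\tau = \inf\{t : |\widetilde X_t| \geq n\}\wedge T$.
Since $\psi(\widetilde X)$ is bounded on $[0,\tau]$, Girsanov's theorem shows
that $d\Q = D_{\tau}d\P$ is a probability measure under which
$W_t = B_t - \int_0^{t\wedge\tau}\psi(\widetilde X_s)ds$ is a Brownian motion.
For fixed $t$ the stochastic convolution is an ordinary It\^o integral, so
\[
 \widetilde X_t = x_0 + \int_0^t K(t-s)\big(\1_{\{s\leq\tau\}}b(\widetilde X_s)
 + \1_{\{s>\tau\}}\widetilde b(\widetilde X_s)\big)ds
 + \int_0^t K(t-s)\sigma(\widetilde X_s)dW_s.
\]
Let $Y$ solve \eqref{eq: SVE} under $\Q$, with drift $b$ and Brownian motion $W$.
Its law under $\Q$ is the law of $X$ under $\P$.

\textit{Step 2.} Let $\rho = \inf\{t : |Y_t| \geq n\}\wedge\tau$ and
$f(t) = \E_{\Q}[\1_{\{t\leq\rho\}}|\widetilde X_t - Y_t|^2] \leq 4n^2$. On
$\{t \leq \rho\}$, the integrals in the equations for $\widetilde X_t$ and $Y_t$
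are unchanged if we multiply the integrands by $\1_{\{s\leq\rho\}}$. Subtracting
the equations and using the Cauchy-Schwarz inequality, the It\^o isometry, and
the Lipschitz condition, we find
\[
 f(t) \leq C\int_0^t |K(t-s)|^2f(s)ds, \qquad t \in [0,T].
\]
Choose $\lambda$ with $C\int_0^Te^{-\lambda r}|K(r)|^2dr \leq 1/2$. Then the
finite number $\sup_{t\leq T}e^{-\lambda t}f(t)$ is at most half of itself, so
$f = 0$. By continuity, $\widetilde X = Y$ on $[0,\rho]$ a.s.

\textit{Step 3.} Write $\|x\| = \sup_{t\leq T}|x_t|$. By Step 2, the events
$\{\|Y\| < n\}$ and $\{\|\widetilde X\| < n\}$ coincide a.s., and on them
$\rho = \tau = T$. Therefore
\[
 \E\big[F(X)\1_{\{\|X\|<n\}}\big]
 = \E_{\Q}\big[F(Y)\1_{\{\|Y\|<n\}}\big]
 = \E\big[D_TF(\widetilde X)\1_{\{\|\widetilde X\|<n\}}\big].
\]
Monotone convergence as $n \to \infty$ gives \eqref{eq: density}.

Finally, $\ell_T$ is finite and is a limit in probability of Riemann sums. It is
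thus measurable for the completed $\sigma$-algebra generated by
$\widetilde X|_{[0,T]}$. The process $Z(\widetilde X)|_{[0,T]}$ generates the
same $\sigma$-algebra, because $(K \ast Z(x))(t) = \int_0^t(x_s-x_0)ds$. So the
remaining assertions follow from \eqref{eq: density}, applied to $F$ and to
$F \circ Z$.
\end{proof}

\begin{Remark}
In \cite[Theorem 2.3]{BFK} the density is written with
$x_0 + \Gamma_t(\widetilde Z)$ in place of $\widetilde X_t$, where
$\widetilde Z = Z(\widetilde X)$ and
$\Gamma_t(z) = K(t)z_t + \int_0^tK'(t-s)(z_s-z_t)ds$. We do not need this form,
but it follows at once for the kernels considered there. Integration by parts
gives, for $0 < \e < t$,
\[
 \int_0^{t-\e}K(t-s)d\widetilde Z_s
 = K(\e)(\widetilde Z_{t-\e}-\widetilde Z_t) + K(t)\widetilde Z_t
 + \int_0^{t-\e}K'(t-s)(\widetilde Z_s-\widetilde Z_t)ds.
\]
As an It\^o process with continuous coefficients, $\widetilde Z$ is locally
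H\"older continuous of every order below $1/2$. By \eqref{eq: power} we may let
$\e \searrow 0$, which gives $\widetilde X_t - x_0 = \Gamma_t(\widetilde Z)$ a.s.
for each $t > 0$.
\end{Remark}

\subsection{The estimator for the VOU process}
From now on $X$ is the scalar process \eqref{eq: VOU} with $\sigma > 0$, and
$Z = Z(X)$. We write $\P_{\theta}$ and $\E_{\theta}$ when the parameter is
$\theta = (b,\beta)^{\top}$. With $\varphi_t = (1,X_t)^{\top}$, formula
\eqref{eq: dZ} reads $dZ_t = \varphi_t^{\top}\theta\,dt + \sigma dB_t$. Define
\[
 G_T = \int_0^T\varphi_t\varphi_t^{\top}dt, \qquad
 S_T = \int_0^T\varphi_t\,dZ_t, \qquad
 M_T = \int_0^T\varphi_t\,dB_t.
\]
By Theorem \ref{thm: laws}, the log-likelihood relative to $\theta = 0$ is
$\sigma^{-2}(\theta^{\top}S_T - \frac12\theta^{\top}G_T\theta)$. The Gram matrix
$G_T$ is a.s. positive definite. Indeed, it is singular only if $X$ is constant
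on $[0,T]$, and then $Z$ vanishes there, whereas
$\langle Z\rangle_T = \sigma^2T$. Hence the MLE is
$\widehat\theta_T = G_T^{-1}S_T$, the estimator of \cite[Section 5.1]{BFK}. Under
$\P_{\theta}$ we have
\begin{align}\label{eq: error}
 S_T - G_T\theta = \sigma M_T, \qquad
 \widehat\theta_T - \theta = \sigma G_T^{-1}M_T, \qquad
 \langle M\rangle_T = G_T.
\end{align}

\section{The VOU process in the ergodic regime}\label{sec: ergodic}

\subsection{Resolvents and moments}
The following condition is in force for the rest of the work.

\begin{assumption}\label{B}
We have $b, x_0 \in \R$, $\beta < 0$, and $\sigma > 0$. The scalar kernel
$K \not\equiv 0$ is completely monotone, and for some $\gamma \in (0,1]$ and
$C > 0$ it satisfies $\int_0^hK(r)^2dr \leq Ch^{2\gamma}$ for all $h \in (0,1]$.
\end{assumption}

This is implied by \cite[Assumption 4.1]{BFK}, with the same $\gamma$. We fix a
compact set $\Theta \subset \R\times(-\infty,0)$. Constants hidden in $\lesssim$
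depend only on $K,\gamma,x_0,\sigma$, and $\Theta$. We need two classical
properties of a locally integrable, completely monotone kernel
$K \not\equiv 0$, see \cite[Chapter 5, Theorems 5.4 and 3.1]{GLS}.
\begin{enumerate}
 \item[(R1)] The resolvent of the first kind exists and equals
 $K(0_+)^{-1}\delta_0(ds) + L_0(s)ds$, where $L_0$ is locally integrable,
 nonnegative, and nonincreasing.
 \item[(R2)] For $\beta < 0$, the unique locally integrable solution of
 $E_{\beta} = K + \beta K\ast E_{\beta}$ is nonnegative and nonincreasing.
\end{enumerate}
Here and below $1/\infty = 0$. If $g \in L^2_{loc}(\R_+)$ is nonnegative and
nonincreasing, then $(x-y)^2 \leq x^2-y^2$ for $x \geq y \geq 0$ gives
\begin{align}\label{eq: monotone}
 \int_0^{\infty}(g(r)-g(r+h))^2dr
 \leq \int_0^{\infty}\big(g(r)^2-g(r+h)^2\big)dr \leq \int_0^hg(r)^2dr.
\end{align}
Taking $g = K$ shows that Assumption \ref{A} holds, so Section \ref{sec: laws}
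applies.

\begin{Lemma}\label{lemma: E}
Let $\kappa = \|K\|_{L^1(\R_+)}^{-1}$. Then
$\|E_{\beta}\|_{L^1} = (\kappa+|\beta|)^{-1}$, and $\beta \mapsto E_{\beta}$ is
continuous from $(-\infty,0)$ into $L^p(\R_+)$ for $p = 1,2$.
\end{Lemma}

\begin{proof}
By (R2), $0 \leq E_{\beta} \leq K$. So the Laplace transforms exist for $z > 0$,
and $\widehat E_{\beta}(z) = (\widehat K(z)^{-1}-\beta)^{-1}$. Letting
$z \searrow 0$ gives the $L^1$-norm. Also
$\|E_{\beta}\|_{L^2}^2 \leq \int_0^1K(r)^2dr + K(1)\|E_{\beta}\|_{L^1} < \infty$.
Comparing Laplace transforms, we see that
$E_{\beta}-E_{\beta'} = (\beta-\beta')E_{\beta}\ast E_{\beta'}$. Young's
inequality yields
$\|E_{\beta}-E_{\beta'}\|_{L^p}
\leq |\beta-\beta'|\,|\beta'|^{-1}\|E_{\beta}\|_{L^p}$,
which tends to zero as $\beta' \to \beta$.
\end{proof}

With $N_t = (b+\beta x_0)t + \sigma B_t$, equation \eqref{eq: VOU} reads
$X - x_0 = K\ast dN + \beta K\ast(X-x_0)$. Convolving it with $\beta E_{\beta}$
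gives $\beta K\ast(X-x_0) = (E_{\beta}-K)\ast dN$. We arrive at the usual
variation of constants formula $X - x_0 = E_{\beta}\ast dN$, that is,
\begin{align}\label{eq: voc}
 X_t = \mu_t + \sigma\int_0^tE_{\beta}(t-r)dB_r, \qquad
 \mu_t = x_0 + (b+\beta x_0)\int_0^tE_{\beta}(r)dr.
\end{align}
Thus $X$ is Gaussian, and its first two moments converge to\footnote{In
\cite{BFK}, too, $m_1$ and $m_2$ are defined as these limits. The closed form
for $m_1$ printed in \cite[Lemma 4.2]{BFK} agrees with ours when $\kappa = 0$.
For $\kappa > 0$ it should be read as here and in \cite[Proposition 2.1]{BFK2}.}
\[
 m_1(\theta) = \frac{\kappa x_0 + b}{\kappa+|\beta|}, \qquad
 m_2(\theta) = m_1(\theta)^2 + \sigma^2\|E_{\beta}\|_{L^2}^2.
\]
By Lemma \ref{lemma: E}, the matrix
\[
 I(\theta) = \begin{pmatrix} 1 & m_1(\theta)\\ m_1(\theta) & m_2(\theta)
 \end{pmatrix}
\]
is positive definite and continuous in $\theta$.

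\begin{Lemma}\label{lemma: moments}
For all $\theta \in \Theta$ and $t,h \geq 0$ we have
$\E_{\theta}[X_t^2] \lesssim 1$ and
$\E_{\theta}[(X_{t+h}-X_t)^2] \lesssim h^{2\gamma}$.
\end{Lemma}

\begin{proof}
The norms $\|E_{\beta}\|_{L^1}$ and $\|E_{\beta}\|_{L^2}$ are bounded on $\Theta$
by Lemma \ref{lemma: E}. In view of \eqref{eq: voc}, this gives the first bound,
and hence the second for $h > 1$. For $h \leq 1$, we use \eqref{eq: voc}, (R2),
and \eqref{eq: monotone} with $g = E_{\beta}$ to get
\[
 \E_{\theta}[(X_{t+h}-X_t)^2]
 \leq (b+\beta x_0)^2\Big(\int_0^hE_{\beta}(r)dr\Big)^2
 + 2\sigma^2\int_0^hE_{\beta}(r)^2dr
 \lesssim \int_0^hK(r)^2dr. \qedhere
\]
\end{proof}

\subsection{Law of Large Numbers}
The next statement is all the ergodic theory that the estimator requires.

\begin{Proposition}\label{prop: LLN}
For all $\theta \in \Theta$ and $T > 0$,
\begin{align}\label{eq: variance}
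 \E_{\theta}\big[|G_T - \E_{\theta}[G_T]|^2\big] \lesssim T.
\end{align}
If $T_n \to \infty$ and $\theta_n \to \theta$ in $\Theta$, then
$\E_{\theta_n}[G_{T_n}]/T_n \to I(\theta)$. Consequently,
$G_{T_n}/T_n \to I(\theta)$ in $\P_{\theta_n}$-probability.
\end{Proposition}

\begin{proof}
By \eqref{eq: voc}, the covariance
$c(s,t) = \sigma^2\int_0^{s\wedge t}E_{\beta}(s-r)E_{\beta}(t-r)dr$ of $X$ is
nonnegative. Tonelli's theorem gives
\[
 \int_0^{\infty}c(s,t)dt
 = \sigma^2\int_0^sE_{\beta}(s-r)\int_r^{\infty}E_{\beta}(t-r)\,dt\,dr
 \leq \sigma^2\|E_{\beta}\|_{L^1}^2 \leq \frac{\sigma^2}{\beta^2},
\]
which is \eqref{eq: key}. Since $X$ is Gaussian with bounded second moments,
\[
 \cov(X_s^2,X_t^2) = 2c(s,t)^2 + 4\mu_s\mu_t\,c(s,t) \lesssim c(s,t).
\]
Integrating over $[0,T]^2$, we obtain $\var(\int_0^TX_t^jdt) \lesssim T$ for
$j = 1,2$. This proves \eqref{eq: variance}.

Fix $s \in (0,1]$. By Lemma \ref{lemma: E},
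$\1_{[0,sT_n]}E_{\beta_n} \to E_{\beta}$ in $L^1$ and in $L^2$. Hence
$\E_{\theta_n}[\varphi_{sT_n}\varphi_{sT_n}^{\top}] \to I(\theta)$ by
\eqref{eq: voc}. Integrating over $s$ and using bounded convergence, we get
$\E_{\theta_n}[G_{T_n}]/T_n \to I(\theta)$.
\end{proof}

\section{Maximum likelihood estimation}\label{sec: MLE}

\subsection{Continuous observations}
Write $\cN_{\theta} = \cN(0,\sigma^2I(\theta)^{-1})$. Estimators $\theta^*_n$
with horizons $T_n \to \infty$ are called \emph{consistent and asymptotically
normal uniformly on $\Theta$} if, for all $\e > 0$ and all bounded continuous
$f: \R^2 \to \R$,
\begin{align}
 &\lim_{n\to\infty}\ \sup_{\theta\in\Theta}\
 \P_{\theta}\big[|\theta_n^*-\theta|>\e\big] = 0, \label{eq: consistent}
 \\ &\lim_{n\to\infty}\ \sup_{\theta\in\Theta}\
 \Big|\E_{\theta}\big[f\big(\sqrt{T_n}(\theta_n^*-\theta)\big)\big]
 - \int_{\R^2} f\,d\cN_{\theta}\Big| = 0. \label{eq: normal}
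\end{align}
The same definition applies to a family indexed by $T \to \infty$, and it is the
notion used in \cite{BFK}. It reduces to ordinary weak convergence.

\begin{Lemma}\label{lemma: sequences}
Suppose that, whenever $\theta_n \to \theta$ in $\Theta$, the law of
$\sqrt{T_n}(\theta_n^*-\theta_n)$ under $\P_{\theta_n}$ converges weakly to
$\cN_{\theta}$. Then \eqref{eq: consistent} and \eqref{eq: normal} hold.
\end{Lemma}

\begin{proof}
If one of them fails, compactness provides a sequence $\theta_n \to \theta$ along
which the quantity under the supremum does not tend to zero. (Choose $\theta_n$
on a subsequence, and set $\theta_n = \theta$ elsewhere.) For
\eqref{eq: consistent} this is impossible because weakly convergent laws are
tight and $T_n \to \infty$. For \eqref{eq: normal} it is impossible because
$\cN_{\theta_n} \Longrightarrow \cN_{\theta}$ by the continuity of $I$.
\end{proof}

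We can now prove \cite[Theorem 5.1]{BFK}.

\begin{Theorem}\label{thm: continuous}
Let Assumption \ref{B} hold. As $T \to \infty$, the MLE $\widehat\theta_T$
converges $\P_{\theta}$-a.s. to $\theta$. It is consistent and asymptotically
normal uniformly on each compact $\Theta \subset \R\times(-\infty,0)$.
\end{Theorem}

\begin{proof}
\textit{Step 1.} Fix $\theta$ and let $M_T^* = \sup_{t\leq T}|M_t|$. Doob's
inequality and Lemma \ref{lemma: moments} give
$\E_{\theta}[(M_T^*)^2] \lesssim T$. Together with \eqref{eq: variance},
\[
 \E_{\theta}\left[\sum_{k\geq1}
 \frac{|G_{k^2}-\E_{\theta}[G_{k^2}]|^2 + (M^*_{k^2})^2}{k^4}\right]
 \lesssim \sum_{k\geq1}\frac{1}{k^2} < \infty.
\]
So the summands tend to zero a.s. Since $\E_{\theta}[G_T]/T \to I(\theta)$, we
get $G_T/T \to I(\theta)$ and $M_T^*/T \to 0$ a.s. along $T = k^2$. Both $M_T^*$
and the quadratic form $G_T$ are nondecreasing in $T$, and $(k+1)^2/k^2 \to 1$.
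Hence both limits hold as $T \to \infty$ through the reals. By
\eqref{eq: error}, $\widehat\theta_T \to \theta$ a.s.

\textit{Step 2.} Let $T_n \to \infty$ and $\theta_n \to \theta$ in $\Theta$, and
work under $\P_{\theta_n}$. Fix $w \in \R^2$. By the Dambis-Dubins-Schwarz
theorem \cite[Chapter V, Theorems 1.6 and 1.7]{RY}, there are Brownian motions
$W^n$, possibly on an enlarged space, with
\[
 w^{\top}M_{T_n}/\sqrt{T_n} = W^n(q_n), \qquad q_n = w^{\top}G_{T_n}w/T_n.
\]
By Proposition \ref{prop: LLN}, $q_n \to q = w^{\top}I(\theta)w$ in probability.
The $W^n$ have continuous paths and a common law, so $W^n(q_n)-W^n(q) \to 0$ in
probability. As $w$ was arbitrary,
\begin{align}\label{eq: CLT}
 M_{T_n}/\sqrt{T_n} \Longrightarrow \cN(0,I(\theta)).
\end{align}
Slutsky's theorem now gives
\[
 \sqrt{T_n}(\widehat\theta_{T_n}-\theta_n)
 = \Big(\frac{G_{T_n}}{T_n}\Big)^{-1}\frac{\sigma M_{T_n}}{\sqrt{T_n}}
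 \Longrightarrow \cN_{\theta}.
\]
Since $(T_n)$ was arbitrary, Lemma \ref{lemma: sequences} completes the proof.
\end{proof}

\subsection{Discrete high-frequency observations}
We regard a partition $\cP$ of an interval $[0,T']$ as the collection of its
subintervals, and denote its mesh size by $|\cP|$. For $t \in [0,T']$, the
quadrature rule of \cite{BFK} for \eqref{eq: Z} is
\[
 Z_t^{\cP} = K(0_+)^{-1}(X_t-x_0)
 + \sum_{[u,v]\in\cP,\ v\leq t}(X_{t-u}-x_0)L((u,v]).
\]
For $n \geq 2$, let $\cP_n$ be a partition of $[0,T_n]$ into $n$ intervals. Let
$\cQ_n$ be a partition of $[0,T_n']$, where $T_n' \geq T_n$. Define
\[
 G^{(n)} = \sum_{[u,v]\in\cP_n}\varphi_u\varphi_u^{\top}(v-u), \qquad
 S^{(n)} = \Big(Z_{T_n}^{\cP_n},\
 \sum_{[u,v]\in\cP_n}X_u\big(Z_v^{\cQ_n}-Z_u^{\cQ_n}\big)\Big)^{\top}.
\]
By \eqref{eq: voc} and (R2), $X_t$ is a nondegenerate Gaussian variable for each
$t > 0$, so $X_t \neq x_0$ a.s. Hence $G^{(n)}$ is a.s. invertible, and we set
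\[
 \widehat\theta^{(n)} = (G^{(n)})^{-1}S^{(n)}.
\]
This is the estimator of \cite[Section 5.2]{BFK} when $\cQ_n$ is the finer
partition $\cP_{m(n)}$ used there. That this partition covers $[0,T_n]$ is
implicit in \cite{BFK}, where it is needed for Lemma 5.4.

\begin{Theorem}\label{thm: discrete}
Let Assumption \ref{B} hold, and suppose that
\begin{align}\label{eq: mesh}
 T_n \to \infty, \qquad \sqrt{T_n}\,|\cP_n|^{\gamma} \to 0, \qquad
 |\cP_n|^{\gamma}\cdot\frac{n\,L((0,T_n])}{\sqrt{T_n}}\,|\cQ_n|^{\gamma} \to 0.
\end{align}
Then $\widehat\theta^{(n)}$ is consistent and asymptotically normal uniformly on
each compact $\Theta \subset \R\times(-\infty,0)$.
\end{Theorem}

In \cite[Theorem 5.5]{BFK} the last condition is imposed without the factor
$|\cP_n|^{\gamma}$. This factor tends to zero, so that theorem is a special case.

\begin{proof}
Write $T = T_n$, $h = |\cP_n|$, and $\delta = |\cQ_n|$. For large $n$ we have
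$T \geq 1$ and $h \leq 1$.

\textit{Step 1.} We show that, for all $\theta \in \Theta$,
\begin{align}\label{eq: perturbation}
 \E_{\theta}\big[|G^{(n)}-G_T| + |S^{(n)}-S_T|\big]
 \lesssim Th^{\gamma} + nh^{\gamma}\delta^{\gamma}L((0,T]).
\end{align}
Let $\cP$ be $\cP_n$ or $\cQ_n$, and let $0 < s \leq t \leq T$. If $s \in (u,v]$
with $[u,v] \in \cP$, put $p(s) = u$ when $v \leq t$, and $p(s) = t$ otherwise.
Then $|p(s)-s| \leq |\cP|$, and (R1) gives
$Z_t^{\cP}-Z_t = \int_{(0,t]}(X_{t-p(s)}-X_{t-s})L(ds)$. By Minkowski's
inequality and Lemma \ref{lemma: moments},
\begin{align}\label{eq: quadrature}
 \|Z_t^{\cP}-Z_t\|_{L^2(\P_{\theta})} \lesssim |\cP|^{\gamma}L((0,T]).
\end{align}
Since $L_0$ is nonincreasing, $L((0,T]) \leq T\,L((0,1])$. So the first
coordinate of $S^{(n)}-S_T$ has $L^1$-norm $\lesssim Th^{\gamma}$.

Next let $\overline X_t = X_u$ for $t \in [u,v)$ and $[u,v] \in \cP_n$. The
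entries of $G^{(n)}-G_T$ are $\int_0^T(\overline X_t^{\,j}-X_t^j)dt$ with
$j = 0,1,2$. By the Cauchy-Schwarz inequality and Lemma \ref{lemma: moments},
their $L^1$-norms are $\lesssim Th^{\gamma}$.

Finally, let $e_t = Z_t^{\cQ_n}-Z_t$, so that $e_0 = 0$. After a summation by
parts, the second coordinate of $S^{(n)}-S_T$ becomes
\[
 \int_0^T(\overline X_t-X_t)\big((b+\beta X_t)dt+\sigma dB_t\big)
 + X_Te_T - \sum_{[u,v]\in\cP_n}(X_v-X_u)e_v.
\]
By the Cauchy-Schwarz inequality, the It\^o isometry, Lemma
\ref{lemma: moments}, and \eqref{eq: quadrature}, its $L^1$-norm is at most a
constant times
\[
 (T+\sqrt T)h^{\gamma} + (1+nh^{\gamma})\delta^{\gamma}L((0,T]).
\]
Since $nh^{\gamma} \geq nh \geq T \geq 1$, this proves \eqref{eq: perturbation}.

\textit{Step 2.} By \eqref{eq: mesh}, the right-hand side of
\eqref{eq: perturbation} is $o(\sqrt T)$. Let $\theta_n \to \theta$ in $\Theta$,
and let $o_P(1)$ denote terms that tend to zero in $\P_{\theta_n}$-probability.
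Using \eqref{eq: error}, we obtain
\[
 \sqrt T(\widehat\theta^{(n)}-\theta_n)
 = \Big(\frac{G^{(n)}}{T}\Big)^{-1}\frac{S^{(n)}-G^{(n)}\theta_n}{\sqrt T}
 = \Big(\frac{G_T}{T}+o_P(1)\Big)^{-1}
 \Big(\frac{\sigma M_T}{\sqrt T}+o_P(1)\Big).
\]
By Proposition \ref{prop: LLN}, \eqref{eq: CLT}, and Slutsky's theorem, this
converges in law to $\cN_{\theta}$. Lemma \ref{lemma: sequences} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} E. Abi Jaber, M. Larsson, and S. Pulido, \emph{Affine Volterra
processes}, Ann. Appl. Probab. \textbf{29} (2019), 3155--3200.

\bibitem{BFK} M. Ben Alaya, M. Friesen, and J. Kremer, \emph{Maximum likelihood
estimation in the ergodic Volterra Ornstein-Uhlenbeck process},
arXiv:2404.05554. Statement numbers refer to the revised version.

\bibitem{BFK2} M. Ben Alaya, M. Friesen, and J. Kremer, \emph{Ergodicity and
Law-of-large numbers for the Volterra Cox-Ingersoll-Ross process},
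arXiv:2409.04496.

\bibitem{BBCF} L. A. Bianchi, S. Bonaccorsi, O. Ca\~nadas, and M. Friesen,
\emph{Limit theorems for stochastic Volterra processes}, arXiv:2509.08466.

\bibitem{GY} A. Gloter and N. Yoshida, \emph{Drift estimation for rough processes
under small noise asymptotic: QMLE approach}, arXiv:2510.09028.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra
integral and functional equations}, Cambridge University Press, 1990.

\bibitem{KR} I. Karatzas and J. Ruf, \emph{Distribution of the time to explosion
for one-dimensional diffusions}, Probab. Theory Related Fields \textbf{164}
(2016), 1027--1069.

\bibitem{LS} R. S. Liptser and A. N. Shiryaev, \emph{Statistics of random
processes I}, second ed., Springer, 2001.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian
motion}, third ed., Springer, 1999.

\bibitem{R} J. Ruf, \emph{The martingale property in the context of stochastic
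differential equations}, Electron. Commun. Probab. \textbf{20} (2015),
arXiv:1306.0218.

\bibitem{S} T. J. Sweeting, \emph{Uniform asymptotic normality of the maximum
likelihood estimator}, Ann. Statist. \textbf{8} (1980), 1375--1381.

\bibitem{Z} E. Z\'u\~niga, \emph{Volterra processes and applications in finance},
Ph.D. thesis, 2021.

\end{thebibliography}

\end{document}
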